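\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\XX}{\mathbb{X}}

\begin{document}

\begin{center}
\LARGE
\textbf{The Hurwitz existence problem in infinite degree}
\bigskip
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{110mm}
\small
\textbf{Abstract.} We determine all tuples $C_{1},\ldots,C_{q}$ of conjugacy classes of permutations of a countably infinite set for which there are $\sigma_{i}\in C_{i}$ that have product $1$ and generate a transitive group. Equivalently, we list the branch data of the connected infinite-sheeted coverings of the sphere with finitely many branch points.

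This settles, for connected coverings, the planar case of a question of Droste and Rivin \cite{DR10}. It also gives a sharp condition on the cycle lengths that guarantees that $C_{1}\cdots C_{q}$ is the whole symmetric group, extending theorems of Droste \cite{Dro83}.
\end{minipage}
\end{center}
\medskip

\section{Introduction}

Throughout, $\Omega$ is a countably infinite set. By a theorem of Droste, a product of conjugacy classes of $\Sym(\Omega)$ contains the identity under mild hypotheses.

\begin{theorem}[\cite{Dro83}]\label{th:droste}
Let $C_{1},\ldots,C_{q}$ be conjugacy classes of $\Sym(\Omega)$ with infinite support. Suppose that $q\geq 4$, or that $q=3$ and two of the classes have an infinite cycle. Then there are $\sigma_{i}\in C_{i}$ with $\sigma_{1}\cdots\sigma_{q}=1$.
\end{theorem}

Such a tuple is the monodromy of a covering of the sphere with $q$ punctures, and the covering is connected when $\langle\sigma_{1},\ldots,\sigma_{q}\rangle$ is transitive. Droste and Rivin \cite{DR10} asked when an infinite covering of the boundary of a surface extends to the surface, and when the extension can be taken connected. For orientable surfaces of positive genus they showed that a connected extension always exists. For the sphere with three or more holes they gave partial results, based on Theorem~\ref{th:droste}, which say nothing about connectedness. We give a necessary and sufficient condition for a connected extension to exist.

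Call a tuple $\bC=(C_{1},\ldots,C_{q})$ of classes of $\Sym(\Omega)$ a \textit{datum}. A \textit{realization} of $\bC$ is a choice of $\sigma_{i}\in C_{i}$ with $\sigma_{1}\cdots\sigma_{q}=1$ and $\langle\sigma_{1},\ldots,\sigma_{q}\rangle$ transitive. Fixed points count as cycles. The \textit{eventual length} $m_{i}=m(C_{i})$ is the least $m\in\{1,2,\ldots,\infty\}$ such that all but finitely many points lie in cycles of length $\leq m$. Thus $m_{i}=1$ means that $C_{i}$ is \textit{finitary} (has finite support), and $m_{i}=\infty$ means that $C_{i}$ has an infinite cycle or cycles of unbounded length. The \textit{signature} of $\bC$ is the unordered list of those $m_{i}$ that exceed $1$, and we set
\begin{equation*}
\chi=\chi(\bC):=2-\sum_{i=1}^{q}\left(1-\frac{1}{m_{i}}\right).
\end{equation*}
Six signatures have $\chi=0$. We call $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$, $(2,3,6)$ \textit{crystallographic}, and $(2,2,\infty)$, $(\infty,\infty)$ \textit{cusped}.

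A cycle of $C_{i}$ is \textit{regular} if its length is finite and equal to $m_{i}$, and \textit{singular} otherwise. A cycle of $C_{i}$ of finite length $\ell$ has \textit{weight} $1-\ell/m_{i}$, which is $1$ if $m_{i}=\infty$. An infinite cycle has weight $\frac{1}{2}$. When there are finitely many singular cycles, $\kappa=\kappa(\bC)$ denotes the sum of their weights.

\begin{theorem}\label{th:main}
Let $\bC$ be a datum.
\begin{enumerate}[(a)]
\item\label{it:sph} If $\chi>0$, then $\bC$ is not realizable.
\item\label{it:hyp} If $\chi<0$, then $\bC$ is realizable.
\item\label{it:cry} If the signature is crystallographic, then $\bC$ is realizable if and only if it has finitely many singular cycles and $\kappa\leq 1$.
\item\label{it:cusp} If the signature is cusped, then $\bC$ is realizable if and only if it has finitely many singular cycles, the classes with $m_{i}=\infty$ have the same number $k$ of infinite cycles, $\kappa$ is an integer $\leq 1$, and $\kappa$ is odd in case $k=1$.
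\end{enumerate}
\end{theorem}

For instance, four classes of involutions with infinite support form a realizable datum exactly when they have at most two fixed points in total. So the tuple of Theorem~\ref{th:droste} cannot always be made transitive, but by \eqref{it:hyp} it can be whenever the signature is not $(2,2,2,2)$.

Forgetting about transitivity, we obtain the following extension of Theorem~\ref{th:droste}.

\begin{theorem}\label{th:products}
If $\chi(C_{1},\ldots,C_{q})\leq 0$ and the signature is not cusped, then $C_{1}\cdots C_{q}=\Sym(\Omega)$. Every other signature belongs to a datum with $1\notin C_{1}\cdots C_{q}$.
\end{theorem}

In particular $C_{1}C_{2}C_{3}=\Sym(\Omega)$ as soon as each class has infinitely many points in cycles of length at least $3$.

\subsection{Relation to earlier work}

The problem touches several lines of research.
\smallskip

\textit{Finite degree.} For finite $\Omega$ the problem goes back to Hurwitz \cite{Hur91}. See \cite{EKS84}, the survey \cite{Pet20}, and the recent work \cite{SWZ26} on prime degree. Pascali and Petronio \cite{PP09} organized the finite problem according to the geometry of an associated orbifold. Our $\chi$ is also an orbifold Euler characteristic, although the orbifold comes from eventual lengths rather than from least common multiples.
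\smallskip

\textit{Products of classes.} Bertram \cite{Ber71} showed that every permutation of $\Omega$ is a product of three transitive infinite cycles, and that no odd finitary permutation is a product of two. The second fact is an instance of the parity condition in Theorem~\ref{th:main}\eqref{it:cusp}. Cubes of a single class are treated in \cite{DG81} and \cite{Dro85}, squares in \cite{Mor89}, and classes of involutions in \cite{Mor88}. Moran \cite{Mor85b} determined all products of classes in the simple quotients of the symmetric groups on uncountable sets. In that setting finitely many cycles make no difference, and transitivity plays no role.
\smallskip

\textit{Subgroups of triangle groups.} Realizations with $q=3$ and $\sigma_{1}^{2}=\sigma_{2}^{3}=1$ correspond to subgroups of infinite index in the modular group. These were studied in detail by Stothers \cite{Sto78} and by Brenner and Lyndon \cite{BL83}. Jones \cite{Jon18} gives related constructions for other triangle groups.
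\smallskip

\textit{Methods.} Several of our tools are familiar. Merging two branch points is used in \cite{EKS84}, and infinite planar graphs are used to build permutations in \cite{Mor85a}. Changing the degree of a vertex by removing or inserting a sector is standard for cone metrics; see for example \cite{Thu98}. Graphs with finitely many rays appear in Nevanlinna's work \cite{Nev32} on surfaces with finitely many logarithmic branch points.

\subsection{Remarks on scope}

\textit{Other surfaces and other degrees.} A finitely generated transitive group acts on a countable set, so nothing is lost by taking $\Omega$ countable. Together with \cite{DR10}, Theorem~\ref{th:main} therefore decides the existence of connected infinite coverings with prescribed boundary behaviour for every compact orientable surface with boundary.
\smallskip

\textit{Disconnected coverings.} An intransitive solution of $\sigma_{1}\cdots\sigma_{q}=1$ is a union of transitive ones, and Theorem~\ref{th:main} describes those of infinite degree. For the signatures excluded from Theorem~\ref{th:products} the finite orbits also matter; if $\chi>0$, then all orbits are finite by \eqref{it:sph}. Deciding whether $1\in C_{1}\cdots C_{q}$ for an individual datum of this kind involves the problem in finite degree, which we do not address.

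\subsection{Idea of the proof of Thm.~\ref{th:main}: two small examples}

Let $C_{1}$ consist of $2$-cycles and $C_{2}$ of $3$-cycles. A realization of $(C_{1},C_{2},C_{3})$ is then a connected surface glued from infinitely many triangles, whose vertex degrees are the cycle lengths of $C_{3}$. If $m_{3}=6$, the condition in \eqref{it:cry} reads $\sum_{v}(6-\deg v)\leq 6$.

Start from the triangular lattice, where every degree is $6$. Cutting out a sector of angle $\pi/3$ and closing the gap produces one vertex of degree $5$, and no other singular vertex, because the seam runs off to infinity. Inserting such a sector produces a vertex of degree $7$. There is room for six removals, and each insertion makes room for one more. If $m_{3}=7$ we start from a hyperbolic tiling instead, and there is room for everything.

Infinite cycles are a different source of room. If $\tau$ is the shift $x\mapsto x+1$ of $\mathbb{Z}$, then
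\begin{equation*}
\tau\cdot(5\ 2\ 0)=(0\ 1)(2\ 3\ 4)(\cdots\ {-2}\ {-1}\ 5\ 6\ \cdots).
\end{equation*}
The $3$-cycle has cut out two cycles whose lengths we were free to choose, and the infinite cycle has survived.

In both examples we modify an obvious solution one cycle at a time, and the side effects disappear at infinity. After the preliminaries (\S\ref{se:prelim}) and the deduction of Theorem~\ref{th:products} (\S\ref{se:products}), we prove the necessity of our conditions in \S\ref{se:obstr}. The three constructions of \S\S\ref{se:con1}--\ref{se:con3} prove their sufficiency.

\section{Preliminaries}\label{se:prelim}

Permutations act on the right. A class of $\Sym(\Omega)$ is determined by its number of cycles of each length, so it is closed under inversion, and we may build realizations on any countably infinite set. If $m_{i}<\infty$, then $C_{i}$ has no infinite cycle, infinitely many regular cycles, and finitely many longer ones.

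\begin{remark}\label{re:merge}
The identity $\sigma\tau=\tau(\tau^{-1}\sigma\tau)$ shows that realizability does not depend on the order of the classes. Moreover, suppose that $C\subseteq C_{1}C_{2}$ is a class and that $(C,C_{3},\ldots,C_{q})$ is realizable. Then $(C_{1},\ldots,C_{q})$ is realizable, since factoring a generator can only enlarge the group.
\end{remark}

\begin{lemma}\label{le:merge}
\begin{enumerate}[(a)]
\item\label{le:merge-fin} If $\pi$ is finitary, then $m(\sigma\pi)=m(\sigma)$ for every $\sigma\in\Sym(\Omega)$.
\item\label{le:merge-inf} If $C,C'$ have infinite support, then some element of $CC'$ has an infinite cycle.
\end{enumerate}
\end{lemma}

\begin{proof}
In \eqref{le:merge-fin}, by symmetry we may assume $m(\sigma)<\infty$. The cycles of $\sigma$ that meet the support of $\pi$ cover a finite set, and outside this set $\sigma$ and $\sigma\pi$ have the same cycles.

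In \eqref{le:merge-inf}, take $\sigma\in C$ and points $x_{j}$ ($j\in\mathbb{Z}$) such that all the $x_{j}$ and $x_{j}^{\sigma}$ are distinct and infinitely many points are left over. The same can be done for an element of $C'$, so after conjugation we find $\sigma'\in C'$ sending $x_{j}^{\sigma}$ to $x_{j+1}$ for all $j$. Then $\sigma\sigma'$ sends $x_{j}$ to $x_{j+1}$.
\end{proof}

We use the usual dictionary between permutations, coverings and ribbon graphs \cite[Ch.~1]{LZ04}. Fix distinct points $a_{1},\ldots,a_{q}\in S^{2}$. A realization defines a connected covering of $S^{2}\setminus\{a_{1},\ldots,a_{q}\}$. Adding a point of local degree $\ell$ over $a_{i}$ for each cycle of $\sigma_{i}$ of finite length $\ell$, we obtain a connected, oriented, non-compact surface, the \textit{surface of the realization}.

A \textit{ribbon graph} is a locally finite graph with a cyclic order of the half-edges at each vertex. Its \textit{faces} are its boundary walks, which are closed or two-way infinite. A finite connected ribbon graph satisfies $\#\text{vertices}-\#\text{edges}+\#\text{faces}=2-2g$ for some integer $g\geq 0$.

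We also need the Cohn-Vossen inequality, in the form given by Huber.

\begin{proposition}[\cite{CV35}, \cite{Hub57}]\label{pr:huber}
Let $M$ be a connected, oriented, complete, non-compact Riemannian surface whose curvature $K$ has integrable negative part. Then $M$ has finite topological type, $M$ is conformally parabolic, and
\begin{equation*}
\int_{M}K\,dA\leq 2\pi\chi(M)\leq 2\pi.
\end{equation*}
\end{proposition}

\section{Proof that Thm.~\ref{th:main} implies Thm.~\ref{th:products}}\label{se:products}

Suppose that $\chi\leq 0$ and the signature is not cusped. Let $C$ be any class. It is enough to show that $1\in C_{1}\cdots C_{q}C$. If the datum $(C_{1},\ldots,C_{q},C)$ has $\chi<0$, this is Theorem~\ref{th:main}\eqref{it:hyp}.

Otherwise $C$ is finitary and the signature is crystallographic. For each singular cycle, consider the datum with the same eventual lengths in which that cycle is the only singular one. It has $\kappa<1$, so it is realizable by Theorem~\ref{th:main}\eqref{it:cry}. The same holds for the datum with no singular cycle. The disjoint union of these countably many realizations has the required cycle types.

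The other signatures are those with at most two entries, $(2,2,m)$ for $2\leq m\leq\infty$, and $(2,3,m)$ for $m\in\{3,4,5\}$. For at most two entries, take one nontrivial class or two distinct classes. For a signature $(2,m_{2},m_{3})$, let all cycles of $C_{1}$ and $C_{2}$ be regular, and let $C_{3}$ have one fixed point and all other cycles of length $m_{3}$. A solution of $\sigma_{1}\sigma_{2}\sigma_{3}=1$ would give an action of
\begin{equation*}
\langle s_{1},s_{2},s_{3}\mid s_{1}^{2}=s_{2}^{m_{2}}=s_{3}^{m_{3}}=s_{1}s_{2}s_{3}=1\rangle,
\end{equation*}
which is dihedral, $\Alt(4)$, $\Sym(4)$ or $\Alt(5)$. In $\Alt(4)$ the element $s_{3}$ is conjugate to $s_{2}^{-1}$, which has no fixed point. In the other groups a conjugate of $s_{1}$ inverts $s_{3}$, and so fixes the unique fixed point of $s_{3}$, whereas $s_{1}$ has no fixed point. Either way we have a contradiction. \qed

\section{Obstructions}\label{se:obstr}

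In this section we prove that the conditions of Theorem~\ref{th:main} are necessary.

\subsection{Total curvature}

\begin{proposition}\label{pr:curv}
Let $\bC$ be realizable, with $\chi\geq 0$ and a signature that is not cusped. Then $\chi=0$, there are finitely many singular cycles, and $\kappa\leq 1$.
\end{proposition}

\begin{proof}
Suppose that some $m_{i}$ is infinite. Then $\chi>0$, so at most one other class has infinite support, and its eventual length is finite. The finitary permutations form a normal subgroup, so the product relation and Lemma~\ref{le:merge}\eqref{le:merge-fin} give $m_{i}<\infty$. Hence all $m_{i}$ are finite.

The $q$ numbers $\pi(1-1/m_{i})$, together with three copies of $\pi\chi/3$, lie in $[0,\pi)$ and sum to $2\pi$. They are therefore the exterior angles of a convex Euclidean polygon, where an exterior angle $0$ is a marked point on a side. The double of this polygon is a flat sphere with cone angle $2\pi/m_{i}$ at $a_{i}$, and with three further points of angle $2\pi(1-\chi/3)$.

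Pull this metric back to the surface $X$ of the realization. It is complete, since $X$ is glued from copies of one polygon with boundedly many at each vertex. A cycle of weight $w$ gives a point of angle $2\pi(1-w)$, and there are infinitely many points of angle $2\pi(1-\chi/3)$.

Near a point of angle $2\pi(1-w)$ the metric is $e^{-2w\log|z|}|dz|^{2}$. Replace $\log|z|$ by a smooth subharmonic function that agrees with it outside a small disc. The new metric is smooth, its curvature on the disc does not change sign, and the total curvature of the disc is $2\pi w$. Only finitely many angles occur, so we can use uniformly separated discs of finitely many shapes, and the metric remains complete.

Only finitely many weights are negative, so Proposition~\ref{pr:huber} applies. It says that the weights of the singular cycles, together with infinitely many copies of $\chi/3$, have sum at most $1$. Since a positive weight is at least $1/\max_{i}m_{i}$, all three claims follow.
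\end{proof}

\subsection{Skeletons}\label{se:skeleton}

Now let the signature be cusped. Order the classes so that $m_{q}=\infty$ and either $m_{1}=m_{2}=2$ (\textit{one cusp}) or $m_{1}=\infty$ (\textit{two cusps}). All other classes are finitary.

Let $\Gamma\subseteq S^{2}$ consist of a base point $b$, an arc from $b$ to each $a_{i}$ with $m_{i}<\infty$, and, when there are two cusps, a loop at $b$ surrounding only $a_{1}$. Each component of $S^{2}\setminus\Gamma$ is a disc containing exactly one $a_{i}$ with $m_{i}=\infty$.

Given a realization, the preimage of $\Gamma$ in its surface is a connected ribbon graph. The vertices are the points of $\Omega$ and the cycles of the $\sigma_{i}$ with $m_{i}<\infty$. The faces correspond to the cycles of the $\sigma_{i}$ with $m_{i}=\infty$, and closed faces correspond to finite cycles. Delete the pendant vertices given by the fixed points of the finitary $\sigma_{i}$, together with their edges; this does not affect the correspondence. We call the resulting ribbon graph $G$ the \textit{skeleton}.

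The graph $G$ is infinite and connected, and only finitely many of its vertices have degree $>2$. Hence it consists of a finite connected graph $G_{0}$ together with $N\geq 1$ disjoint \textit{rays} (one-way infinite paths), attached at $N$ distinct leaves of $G_{0}$. Call a face of $G_{0}$ an \textit{end} if it passes through one of these leaves. The other faces of $G_{0}$ are exactly the closed faces of $G$. The rays attached to a given end are cyclically ordered by it. Let $e\geq 1$ be the number of ends.

\begin{proposition}\label{pr:skeleton}
A realizable datum with cusped signature has finitely many singular cycles, and its classes with $m_{i}=\infty$ have the same number $k$ of infinite cycles. We have $N=k$ for one cusp and $N=2k$ for two cusps. Moreover $e\leq k$, and
\begin{equation}\label{eq:euler}
\kappa=2-2g-e
\end{equation}
for some integer $g\geq 0$. In particular the conditions of Theorem~\ref{th:main}\eqref{it:cusp} hold.
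\end{proposition}

\begin{proof}
Each infinite face of $G$ arrives along one side of a ray and leaves along one side of a ray. There are $2N$ such sides, so there are $N$ infinite faces. The number $f$ of closed faces is finite, and so is the number of vertices of degree $\neq 2$. Thus there are finitely many singular cycles.

For one cusp we get $e\leq N=k$. For two cusps, each ray has one side in a face over $a_{1}$ and the other in a face over $a_{q}$, so $\sigma_{1}$ and $\sigma_{q}$ both have $k=N/2$ infinite cycles. As we go around an end, we switch between the two kinds of face at every ray. The rays of an end are therefore even in number, and $\sigma_{1}$ runs along them alternately outwards and inwards. Again $e\leq k$.

Now we add up $1-\frac{1}{2}\deg v$ over the vertices of $G$. A cycle of length $\ell$ in a class with $m_{i}=2$ contributes $1-\ell/2$. A cycle of length $\ell\geq 2$ in a finitary class contributes $1-\ell/2$ and also raises the degrees of $\ell$ points of $\Omega$ by one, for a total of $1-\ell$. These are the weights of the cycles. Passing from $G$ to $G_{0}$ adds $N/2$, the total weight of the infinite cycles. The sum over $G_{0}$ is its number of vertices minus its number of edges, and we have shown that it equals $\kappa-f$. Since $G_{0}$ has $f+e$ faces, Euler's formula gives \eqref{eq:euler}.
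\end{proof}

\section{Construction I: finite eventual lengths}\label{se:con1}

In this section all $m_{i}$ are finite and $\chi\leq 0$. Let $\XX$ be the hyperbolic plane if $\chi<0$ and the Euclidean plane if $\chi=0$. There is a compact convex polygon $T\subseteq\XX$ with vertices $p_{1},\ldots,p_{q}$, in this order, and angle $\pi/m_{i}$ at $p_{i}$.\footnote{When $m_{i}=1$ the angle is straight, but $p_{i}$ still counts as a vertex separating two sides. This lets us treat the finitary classes in the same way as the others.} It is classical that the reflections in the sides of $T$ generate a group with fundamental domain $T$. We call its elements \textit{symmetries}, and the mirrors of its reflections \textit{walls}.

A \textit{tiled surface} is a connected surface made of countably many \textit{tiles}, each a copy of $T$ or of its mirror image. Every side of a tile is glued to the side with the same name in a tile of the opposite orientation, and finitely many tiles meet at each vertex. A vertex coming from $p_{i}$ has \textit{type} $i$. If $2\ell$ corners meet there, it has \textit{length} $\ell$, and it is \textit{regular} if $\ell=m_{i}$. The plane $\XX$ is a tiled surface all of whose vertices are regular.

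Let $r_{i}$ be the involution on the tiles given by crossing the side $p_{i-1}p_{i}$, with indices modulo $q$. The permutations $\sigma_{i}=r_{i}r_{i+1}$ of the positively oriented tiles have product $1$ and generate a transitive group. The cycles of $\sigma_{i}$ correspond to the vertices of type $i$, with the same lengths. So we need a tiled surface with one vertex for each singular cycle, all other vertices being regular, and with infinitely many regular vertices of each type.

The walls through a vertex of $\XX$ of type $i$ divide $\XX$ into $2m_{i}$ \textit{wedges} of angle $\pi/m_{i}$, each a union of tiles. If an even number of wedges are glued in succession, each the mirror image of the previous one, then the two free boundary rays carry the same sequence of side names. This gives two operations, which we apply in parts of a tiled surface that are copies of parts of $\XX$. Let $v$ be a vertex of type $i$.
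\begin{itemize}
\item \textit{Insertion} ($\ell>m_{i}$). Cut along a ray that starts at $v$ and follows a wall, and glue $2(\ell-m_{i})$ successive wedges into the slit.
\item \textit{Removal} ($\ell<m_{i}$). Delete the interior of a sector made of $2(m_{i}-\ell)$ successive wedges at $v$, and glue its two boundary rays together.
\end{itemize}
Either operation gives a tiled surface in which $v$ has length $\ell$. Every other vertex on a seam has angle $\pi$ on each side, so it is regular. A removal does not disconnect the surface, since a path through the sector can be rerouted along its boundary. Any number of operations can be performed at once, provided that their closed rays and sectors are disjoint.

\subsection{The hyperbolic plane}

\begin{proposition}\label{pr:hypfin}
If $\chi<0$ and all $m_{i}$ are finite, then $\bC$ is realizable.
\end{proposition}

\begin{proof}
The hyperbolic plane contains infinitely many disjoint closed half-planes. Set one aside, and assign a different one to each singular cycle.

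Let $H$ be assigned to a cycle of $C_{i}$. Choose a vertex $v\in H$ of type $i$ so far from $\partial H$ that $\XX\setminus H$ is seen from $v$ under an angle smaller than $\pi/m_{i}$. Then at most one of the $2m_{i}$ rays from $v$ along walls leaves $H$, and at least $2m_{i}-2$ successive wedges at $v$ lie in $H$. So the insertion or removal that creates the given cycle can be performed inside $H$.

Perform all these operations at once. The half-plane that we set aside still contains infinitely many regular vertices of each type.
\end{proof}

\subsection{The Euclidean plane}

Here the room is limited, and we have to measure it. Identify $\XX$ with $\mathbb{C}$ so that
\begin{equation}\label{eq:horizontal}
\text{for each $i$ with $m_{i}>1$, some vertex of type $i$ lies on a horizontal wall.}
\end{equation}
This is possible. If $T$ is a rectangle or an equilateral triangle, then every corner of $T$ lies on walls of all the directions that occur. In the other two cases this is true of a corner with the largest $m_{i}$, and we make the opposite side of the triangle horizontal.

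For $o\in\XX$, let $L_{o}$ be the universal covering of $\XX\setminus\{o\}$, with its flat metric and polar coordinates $(r,\varphi)$, $\varphi\in\mathbb{R}$. Let $L_{o}(\theta,R)$ be the set of points with $0<\varphi<\theta$ whose distance from the rays $\varphi=0$ and $\varphi=\theta$ exceeds $R$. Every tiled surface maps to the double of $T$, and so does $L_{o}$ by way of $\XX$.

\begin{definition}\label{de:opening}
An \textit{opening of angle $\theta$} in a tiled surface $X$ is an injective local isometry $L_{o}(\theta,R)\rightarrow X$, for some $o$ and $R$, that commutes with the maps to the double of $T$.
\end{definition}

The origin of an opening can be moved to any other point $o'$. Indeed, outside a disc containing $o$ and $o'$, we can identify $L_{o}$ with $L_{o'}$ so that the difference of the two arguments tends to $0$ at infinity. Rays with the same argument are then parallel and at bounded distance, so $L_{o'}(\theta,R')\subseteq L_{o}(\theta,R)$ for $R'$ large.

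\begin{lemma}\label{le:sector}
Let $J\subseteq(0,\theta)$ be an open interval of length $|J|<2\pi$, and let $v$ be a vertex of $\XX$. Then $L_{o}(\theta,R)\cap\{\varphi\in J\}$ contains a closed sector with set of directions $\overline{J}$, whose apex lies over the image of $v$ under a translational symmetry.
\end{lemma}

\begin{proof}
Identify $\{\varphi\in J\}$ with an open sector $S\subseteq\XX$. Translate its closure by a distance $t$ along the bisector of $S$. Whether or not $S$ is convex, the translate has distance at least $t\sin(|J|/2)$ from $\XX\setminus S$. The translational symmetries form a lattice, so a further translation of bounded length moves the apex to an image of $v$. Now take $t$ large.
\end{proof}

\begin{lemma}\label{le:widen}
Let $X$ have an opening of angle $\theta\geq 2\pi$, and let $\ell>m_{i}$. Then a vertex of type $i$ and length $\ell$ can be created by an insertion, in such a way that the new surface has an opening of angle $\theta+\varepsilon$, where $\varepsilon=2\pi(\ell/m_{i}-1)$.
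\end{lemma}

\begin{proof}
The interval $[\frac{\pi}{2},\theta-\frac{\pi}{2}]$ has length at least $\pi$, so it contains the direction $\gamma$ of a wall through a vertex of type $i$. By Lemma~\ref{le:sector} with $J=(\gamma-\frac{\pi}{2},\gamma+\frac{\pi}{2})$, the opening contains a ray of direction $\gamma$ that starts at a vertex of type $i$ and follows a wall. Let $v\in\XX$ be the point below this vertex, and move the origin to $v$. We obtain an opening $L_{v}(\theta,R')\rightarrow X$ which, for $R'$ large, meets our ray exactly in the set $\varphi=\gamma$.

Perform the insertion along the ray, and map $L_{v}(\theta+\varepsilon,R')$ to the new surface in three parts.
\begin{itemize}
\item On $\varphi\leq\gamma$, use the old map.
\item Send $\gamma\leq\varphi\leq\gamma+\varepsilon$ into the inserted wedges.
\item On $\varphi\geq\gamma+\varepsilon$, rotate by $-\varepsilon$ and then use the old map.
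\end{itemize}
The old map is defined wherever we use it, because $\gamma$ and $\theta-\gamma$ are at least $\pi/2$. The rotation by $\varepsilon$ about $v$ is a symmetry, so the three parts form an opening.
\end{proof}

\begin{proposition}\label{pr:cry}
If the signature is crystallographic, there are finitely many singular cycles, and $\kappa\leq 1$, then $\bC$ is realizable.
\end{proposition}

\begin{proof}
The plane has an opening of angle $2\pi$. Create the cycles of negative weight one at a time, using Lemma~\ref{le:widen}. If $w_{1},\ldots,w_{t}$ are the positive weights, we arrive at an opening of angle
\begin{equation*}
\theta=2\pi(1-\kappa+w_{1}+\ldots+w_{t})\geq 2\pi(w_{1}+\ldots+w_{t}).
\end{equation*}
Put $\theta_{j}=2\pi(w_{1}+\ldots+w_{j})$ and $J_{j}=(\theta_{j-1},\theta_{j})$, so that $|J_{j}|=2\pi w_{j}<2\pi$.

Say that $w_{j}=1-\ell/m_{i}$. The angle $\theta_{j-1}$ is an integer combination of the angles $2\pi/m_{1},\ldots,2\pi/m_{q}$, so some symmetry rotates all directions by $\theta_{j-1}$. By \eqref{eq:horizontal}, some vertex of type $i$ therefore lies on a wall of direction $\theta_{j-1}$. Applying Lemma~\ref{le:sector} to this vertex and to $J_{j}$, we find in the opening a sector made of $2(m_{i}-\ell)$ wedges at a vertex of type $i$.

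These $t$ closed sectors are disjoint, because the $J_{j}$ are. Remove them all. The tiles adjacent to them from outside survive, so there are still infinitely many tiles, and hence infinitely many regular vertices of each type.
\end{proof}

\begin{remark}
An insertion or a removal turns a topological plane into a topological plane. The surface just constructed is therefore a plane, and it is parabolic by Proposition~\ref{pr:huber}, applied after the conformal smoothing used in Proposition~\ref{pr:curv}. Thus every realizable datum with crystallographic signature comes from a meromorphic function on $\mathbb{C}$.
\end{remark}

\section{Construction II: cusped signatures}\label{se:con2}

We keep the ordering and the notation of \S\ref{se:skeleton}. To specify a realization we give $\sigma_{1},\ldots,\sigma_{q-1}$, and set $\tau:=\sigma_{1}\cdots\sigma_{q-1}$ and $\sigma_{q}:=\tau^{-1}$.

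The simplest realization is a \textit{line}, on which the finitary $\sigma_{i}$ are trivial. For one cusp, it is $\mathbb{Z}$ with $\sigma_{1}:x\mapsto 1-x$ and $\sigma_{2}:x\mapsto -1-x$. For two cusps, it is $\mathbb{Z}$ with $\sigma_{1}:x\mapsto x+1$. In both cases it has two infinite cycles in total, and $\kappa=1$.

\subsection{The extremal case}

We first treat $\kappa=1$. A finitary cycle of length $s$ has weight $1-s$, and the next lemma shows that it pays for any $s-1$ units of positive weight at the cusps.

\begin{lemma}\label{le:longcycle}
Let a datum with cusped signature be realizable. Add a cycle of length $s\geq 2$ to one of its finitary classes, and make $s-1$ further changes, each of one of the following kinds:
\begin{enumerate}[(i)]
\item\label{ch:q} add a cycle of any finite length to $C_{q}$;
\item\label{ch:line} add two infinite cycles, both to $C_{q}$ (one cusp) or one to each of $C_{1},C_{q}$ (two cusps);
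\item\label{ch:one} if there are two cusps, add a cycle of any finite length to $C_{1}$.
\end{enumerate}
Then the new datum is realizable.
\end{lemma}

\begin{proof}
Take a realization. Some cycle of $\tau$ is infinite, so there is a point $y_{0}$ on it such that the points $y_{j}=y_{0}^{\tau^{j}}$, $j\geq 0$, are fixed by all the finitary $\sigma_{i}$. Choose $0=j_{0}<j_{1}<\ldots<j_{a}$ so that the successive differences are the lengths in the changes of kind \eqref{ch:q}.

Enlarge the set by a disjoint line for each change of kind \eqref{ch:line}, and by a disjoint finite cycle of $\sigma_{1}$ for each change of kind \eqref{ch:one}. Let the finitary $\sigma_{i}$ fix the new points. Pick one point from each new component, say $z_{1},\ldots,z_{c}$, so that $a+c=s-1$. Multiply the chosen finitary permutation by the $s$-cycle
\begin{equation*}
\zeta=(y_{j_{a}}\ \cdots\ y_{j_{1}}\ y_{j_{0}}\ z_{1}\ \cdots\ z_{c}).
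\end{equation*}
The support of $\zeta$ is disjoint from those of the finitary $\sigma_{i}$. So the chosen class gains an $s$-cycle, the group becomes transitive again, and $\tau$ is replaced by $\tau\zeta$.

The permutation $\tau\zeta$ has the cycles $(y_{j_{t-1}}\ y_{j_{t-1}+1}\ \cdots\ y_{j_{t}-1})$ for $1\leq t\leq a$. The $\tau$-orbit that used to arrive at $y_{0}$ now continues at $z_{1}$, the one that used to arrive at $z_{t}$ continues at $z_{t+1}$, and the last of these continues at $y_{j_{a}}$. Hence each finite $\tau$-cycle through some $z_{t}$ is absorbed into an infinite cycle, while the infinite cycles only exchange their halves. All other cycles are untouched.
\end{proof}

\begin{proposition}\label{pr:extremal}
A datum that satisfies the conditions of Theorem~\ref{th:main}\eqref{it:cusp} with $\kappa=1$ is realizable.
\end{proposition}

\begin{proof}
A class with $m_{i}=\infty$ has finitely many cycles, so $k\geq 1$. Let $f$ be the total number of finite cycles in these classes, and let $V$ be the sum of $\ell-1$ over the cycles of the finitary classes.

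For two cusps, $\kappa=1$ means that $V=f+(k-1)$. Start from a line and apply Lemma~\ref{le:longcycle} once for each nontrivial finitary cycle. We have exactly enough changes to add the $f$ finite cycles and $k-1$ pairs of infinite ones.

For one cusp, let $u$ be the total number of fixed points of $C_{1}$ and $C_{2}$, and let $E$ be the sum of $\ell-2$ over their cycles of length $\ell\geq 3$. Then $\kappa=1$ means that
\begin{equation}\label{eq:count}
k+u=2+E+2V-2f,
\end{equation}
and in particular $f\leq V+\lceil E/2\rceil$. Set $f_{0}=\min\{f,\lceil E/2\rceil\}$, so that $0\leq f-f_{0}\leq V$.
\smallskip

\textit{Step 1: the long cycles of $C_{1}$ and $C_{2}$.} A connected plane bipartite graph defines permutations $\sigma_{1},\sigma_{2}$ of its edges, by rotation around the black and the white vertices. A face with $2\ell$ sides gives an $\ell$-cycle of $\sigma_{1}\sigma_{2}$. We build a plane tree that has a vertex of the right colour and degree for each cycle of length $\geq 3$, all other vertices having degree $2$.

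Call two rays a \textit{pair} if they start at the same vertex and are consecutive there. We keep the rays of the tree divided into one \textit{root}, at most one \textit{spare}, and disjoint pairs. Begin with a two-way infinite path, whose halves are the root and the spare. To add a cycle of length $\ell$, choose a vertex of degree $2$ and of the right colour on a ray, and attach $\ell-2$ new rays to it. The old ray is thereby replaced by $\ell-1$ consecutive rays.

Add the cycles of even length first, always on the spare; each gives some pairs and a new spare. Then add those of odd length, each of which gives only pairs. For these, use the spare if there is one; otherwise use one ray of a pair, and make the other ray the spare. In the end there are $E+2$ rays, and hence $\lceil E/2\rceil$ pairs.

A pair can be replaced by a closed path with any positive even number of edges and nothing inside it. Doing this to $f_{0}$ pairs, we create $f_{0}$ of the prescribed finite cycles of $C_{q}$. There remain $E+2-2f_{0}\geq 1$ rays, so all other faces are infinite.
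\smallskip

\textit{Step 2: the finitary cycles.} Add these by Lemma~\ref{le:longcycle}. Use $f-f_{0}$ changes of kind \eqref{ch:q} to create the remaining finite cycles of $C_{q}$, and let the other $V-f+f_{0}$ changes be of kind \eqref{ch:line}. By \eqref{eq:count}, the skeleton now has $k+u$ rays. The datum realized so far has $\kappa=1$, so by \eqref{eq:euler} there is a single end.
\smallskip

\textit{Step 3: the fixed points of $C_{1}$ and $C_{2}$.} Cut off $u$ of the rays, each just after a $2$-cycle of $\sigma_{1}$ or $\sigma_{2}$ as required. This turns those $2$-cycles into fixed points. The unique end keeps $k\geq 1$ rays, so no closed face is created, and $\sigma_{q}$ has exactly $k$ infinite cycles.
\end{proof}

\subsection{Splicing rays}

Two rays of a skeleton can be \textit{spliced}, as follows. Let $x_{0},x_{1},\ldots$ and $y_{0},y_{1},\ldots$ be the successive points of $\Omega$ far out on the two rays.
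\begin{itemize}
\item For one cusp, index the points so that $\sigma_{1}$ contains $(x_{0}\ x_{1})$ and $(y_{0}\ y_{1})$. Delete all $x_{j},y_{j}$ with $j\geq 1$, and let $\sigma_{1}$ swap $x_{0}$ and $y_{0}$.
\item For two cusps, require that $\sigma_{1}$ runs outwards along the first ray and inwards along the second. Delete the same points, and let $\sigma_{1}$ send $x_{0}$ to $y_{0}$.
\end{itemize}
In terms of $G_{0}$, we have joined two leaves by a path. If the leaves belong to the same face, this splits the face in two; otherwise it merges their faces. Provided that each resulting face still has a ray attached, the closed faces of the skeleton do not change. The only effect on the datum is then the loss of two infinite cycles, which lowers $\kappa$ by $1$.

\begin{proposition}\label{pr:cusp}
Every datum that satisfies the conditions of Theorem~\ref{th:main}\eqref{it:cusp} is realizable.
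\end{proposition}

\begin{proof}
Add $2(1-\kappa)$ infinite cycles to the datum, shared equally among the classes with $m_{i}=\infty$. By Proposition~\ref{pr:extremal} and \eqref{eq:euler}, the new datum has a realization with one end. We perform $1-\kappa$ splices, during which the number of ends alternates between one and two.

Suppose that there is one end, so that the current value of $\kappa$ is odd. The next datum has $k\geq 2$: either it is the final one and its $\kappa$ is even, or it has more infinite cycles than the final one. So at present $N\geq 4$ for one cusp, and $N\geq 6$ for two cusps. Number the rays in their cyclic order. For one cusp, splice the first ray to the third. For two cusps, splice the first ray to the fourth, which has the opposite direction. Both new faces keep a ray, and now there are two ends.

Suppose that there are two ends. Splice a ray of one to a ray of the other; for two cusps this is possible because each end has rays of both directions. The next datum has $k\geq 1$, so the merged face keeps a ray, and again there is one end.
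\end{proof}

\section{Construction III: an infinite eventual length}\label{se:con3}

It remains to treat the data with $\chi<0$ and some $m_{i}=\infty$. We first reduce to three classes, and then use a back-and-forth argument.

\begin{lemma}\label{le:three}
Suppose that every datum with $q=3$, $m_{1}\geq 3$, $m_{2}\geq 2$ and $m_{3}=\infty$ is realizable. Then so is every datum with $\chi<0$ and some $m_{i}=\infty$.
\end{lemma}

\begin{proof}
By Remark~\ref{re:merge} and Lemma~\ref{le:merge}\eqref{le:merge-fin}, we may assume that $m_{q}=\infty$ and that no class is finitary. Then $\sum_{i<q}(1-1/m_{i})>1$, so $q\geq 3$. If $q=3$, one of $m_{1},m_{2}$ is at least $3$. If $q\geq 4$, use Lemma~\ref{le:merge}\eqref{le:merge-inf} repeatedly to merge $C_{1},\ldots,C_{q-2}$ into a class with an infinite cycle.
\end{proof}

From now on $q=3$, $m_{1}\geq 3$, $m_{2}\geq 2$ and $m_{3}=\infty$.

\subsection{Partial solutions}

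Let $A,B$ be disjoint countably infinite sets, whose elements we call \textit{darts}. Fix a permutation $\rho$ of $A\cup B$ that has cycle type $C_{1}$ on $A$ and cycle type $C_{2}$ on $B$. A \textit{matching} is a set of disjoint pairs, each made of a dart of $A$ and a dart of $B$. Unmatched darts are \textit{free}.

Given a matching, draw an arrow $x\rightarrow y$ whenever $x^{\rho}$ is matched with $y$. Each dart has at most one incoming and one outgoing arrow, and we call the components of this digraph \textit{walks}. A \textit{piece} is a class of the equivalence relation generated by $\rho$ and the matching.

Suppose that the matching is perfect, and regard it as an involution $h$. Define permutations of $A$ by $\sigma_{1}=\rho|_{A}$ and $\sigma_{2}=h\rho h|_{A}$. Then $\sigma_{1}\sigma_{2}=(\rho h)^{2}|_{A}$, so a walk with $2\ell$ darts gives one cycle of $\sigma_{1}\sigma_{2}$ of length $\ell\leq\infty$. The group $\langle\sigma_{1},\sigma_{2}\rangle$ is transitive if there is only one piece.

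Suppose instead that the matching is finite. Then each walk is closed or is a finite \textit{path}, possibly a single dart. The \textit{entrance} of a path $P$ is its first dart, and its \textit{exit} is the image under $\rho$ of its last dart. Each free dart is the entrance of exactly one path and the exit of exactly one path. Write $P^{+}$ for the path whose entrance is the exit of $P$, and $P^{-}$ for the path whose exit is the entrance of $P$. Matching the exit of $P$ with the entrance of $Q$ adds exactly two arrows,
\begin{equation}\label{eq:arrows}
\text{from the end of $P$ to the start of $Q$, and from the end of $Q^{-}$ to the start of $P^{+}$.}
\end{equation}

\begin{definition}\label{de:partial}
A \textit{partial solution} is a finite matching, together with a labelling of finitely many walks by distinct cycles of a fixed element of $C_{3}$, such that:
\begin{enumerate}[(1)]
\item every closed walk is labelled, and if it has $2\ell$ darts then its label has length $\ell$;
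\item every labelled path has an infinite cycle as its label;
\item\label{de:partial-free} every piece contains a free dart.
\end{enumerate}
An \textit{extension} is a partial solution whose matching contains the given one, and in which every previously labelled walk is contained in a walk with the same label.
\end{definition}

At any moment only finitely many darts have been matched, labelled or otherwise mentioned. Call a dart $y$ \textit{fresh} if none of the darts $y^{\rho^{j}}$ with $|j|\leq 3$ is among these, and if the $\rho$-cycle of $y$ has length at least $3$ when $y\in A$ and at least $2$ when $y\in B$. Since $m_{1}\geq 3$ and $m_{2}\geq 2$, both $A$ and $B$ always contain fresh darts.

To \textit{prolong} at a free dart $x$ is to match $x$ with a fresh dart $y$ on the other side. The path $P$ with exit $x$ gains the last dart $y$, and its exit becomes $y^{\rho}$. The path $Q$ with entrance $x$ gains the first dart $y^{\rho^{-1}}$. Since $y^{\rho}\neq y$, nothing is closed up, no two of the paths mentioned so far are joined, and $y^{\rho}$ is free. So prolonging gives an extension.

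If the $\rho$-cycle of $y$ has length $2$, then we still have $P^{+}=Q$. Otherwise, and in particular if $y\in A$, we now have
\begin{equation}\label{eq:new}
P^{+}=\{y^{\rho}\},\qquad Q^{-}=\{y^{\rho^{-2}}\}.
\end{equation}
We call the paths in \eqref{eq:new} \textit{new}. They are unlabelled and differ from all paths mentioned before.

\begin{lemma}\label{le:join}
Let $P$ be an unlabelled path of a partial solution.
\begin{enumerate}[(a)]
\item\label{le:join-two} For every path $Q\neq P$, there is an extension in which $P$ and $Q$ lie in the same walk.
\item\label{le:join-close} For every sufficiently long finite cycle of $C_{3}$ not yet used as a label, there is an extension in which $P$ lies in a closed walk with that label.
\end{enumerate}
\end{lemma}

\begin{proof}
In case \eqref{le:join-close} put $Q=P$. We keep the name of a path when it grows.

Prolong at the exit of $P$ once or twice, so that the last fresh dart used lies in $A$. Now the exit of $P$ lies in $A$, and $P^{+}$ is new. Next prolong in the same way at the entrance of $Q$, so that this entrance lies in $A$ and $Q^{-}$ is new. Since $P^{+}\neq Q$, this does not move the exit of $P$. Finally, prolong at the exit of $P$ an odd number $t$ of times, so that the exit lies in $B$. Each of these steps adds one dart to $P$, and either lengthens $P^{+}$ or replaces it by a new path.

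At this point $P^{+}$ and $Q^{-}$ are unlabelled, distinct from each other, and distinct from $P$ and $Q$. Match the exit of $P$ with the entrance of $Q$. By \eqref{eq:arrows}, the paths $Q^{-}$ and $P^{+}$ become one unlabelled path. Its entrance is a free dart in the affected piece, so Definition~\ref{de:partial}\eqref{de:partial-free} still holds.

If $P\neq Q$, then $P$ and $Q$ become one path, which inherits the label of $Q$ if there is one. If $P=Q$, we get a closed walk, and by the choice of $t$ its number of darts can be any sufficiently large even number.
\end{proof}

\begin{lemma}\label{le:label}
Every partial solution has an extension in which a given cycle of $C_{3}$ is used as a label.
\end{lemma}

\begin{proof}
Assume that the cycle has not been used. If it is infinite, give it to the path formed by a single fresh dart.

If it has length $\ell<\infty$, choose successively fresh darts $y_{1},\ldots,y_{2\ell}$, alternately in $A$ and in $B$. Match $y_{j}^{\rho}$ with $y_{j+1}$ for all $j$ modulo $2\ell$. The new arrows are
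\begin{equation*}
y_{j}\rightarrow y_{j+1}\qquad\text{and}\qquad y_{j+1}^{\rho^{-1}}\rightarrow y_{j}^{\rho}.
\end{equation*}
Those of the first kind form a closed walk with $2\ell$ darts, which receives the label. Those of the second kind could close up only if $y_{j}^{\rho}=y_{j}^{\rho^{-1}}$ for every $j$, and this fails for $y_{1}\in A$. For the same reason $y_{1}^{\rho^{-1}}$ remains free.
\end{proof}

\subsection{Passing to the limit}

\begin{proposition}\label{pr:hypinf}
If $\chi<0$ and some $m_{i}$ is infinite, then $\bC$ is realizable.
\end{proposition}

\begin{proof}
By Lemma~\ref{le:three} we may work in the setting above. Consider the following countably many requirements:
\begin{enumerate}[(R1)]
\item a given dart is matched;
\item a given cycle of $C_{3}$ is used as a label;
\item a given dart lies in a labelled walk;
\item two given darts lie in the same piece.
\end{enumerate}
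Once met, a requirement holds in all further extensions. We claim that each of them can be met by extending any partial solution.

For (R1) we prolong, and for (R2) we use Lemma~\ref{le:label}. For (R3), suppose that the dart lies in an unlabelled path $P$. If $C_{3}$ has an infinite cycle, use Lemma~\ref{le:label} to obtain a labelled path, and join $P$ to it by Lemma~\ref{le:join}\eqref{le:join-two}. Otherwise $C_{3}$ has arbitrarily long finite cycles, and Lemma~\ref{le:join}\eqref{le:join-close} applies.

For (R4), note that both pieces contain a free dart, and hence a path. After prolonging at most twice, \eqref{eq:new} gives an unlabelled path in the first piece. If the pieces are still distinct, join this path to a path of the second piece by Lemma~\ref{le:join}\eqref{le:join-two}.

Start from the empty matching and meet the requirements one after another. The union of the matchings is perfect and has one piece. Each of its walks contains a labelled walk, and it cannot contain two different labels, because these would have been joined at a finite stage. So the walks correspond bijectively to the cycles of $C_{3}$. A walk with a finite label has the correct length. A walk with an infinite label is not closed at any finite stage, so it is infinite. Hence $(\sigma_{1}\sigma_{2})^{-1}$ has cycle type $C_{3}$.
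\end{proof}

\begin{proof}[Proof of Thm.~\ref{th:main}]
Part \eqref{it:sph} and the necessity in \eqref{it:cry} follow from Proposition~\ref{pr:curv}, and the necessity in \eqref{it:cusp} from Proposition~\ref{pr:skeleton}. Propositions~\ref{pr:hypfin} and~\ref{pr:hypinf} together give \eqref{it:hyp}. The sufficiency in \eqref{it:cry} and in \eqref{it:cusp} is given by Propositions~\ref{pr:cry} and~\ref{pr:cusp} respectively.
\end{proof}

\begin{thebibliography}{Mor85b}

\bibitem[Ber71]{Ber71}
E.~A. Bertram.
\newblock Permutations as products of conjugate infinite cycles.
\newblock {\em Pacific J. Math.}, 39:275--284, 1971.

\bibitem[BL83]{BL83}
J.~L. Brenner and R.~C. Lyndon.
\newblock Permutations and cubic graphs.
\newblock {\em Pacific J. Math.}, 104:285--315, 1983.

\bibitem[CV35]{CV35}
S.~Cohn-Vossen.
\newblock K\"urzeste {W}ege und {T}otalkr\"ummung auf {F}l\"achen.
\newblock {\em Compositio Math.}, 2:69--133, 1935.

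\bibitem[DG81]{DG81}
M.~Droste and R.~G\"obel.
\newblock Products of conjugate permutations.
\newblock {\em Pacific J. Math.}, 94:47--60, 1981.

\bibitem[DR10]{DR10}
M.~Droste and I.~Rivin.
\newblock On extension of coverings.
\newblock {\em Bull. Lond. Math. Soc.}, 42:1044--1054, 2010.
\newblock \texttt{arXiv:0901.3594}.

\bibitem[Dro83]{Dro83}
M.~Droste.
\newblock Products of conjugacy classes of the infinite symmetric groups.
\newblock {\em Discrete Math.}, 47:35--48, 1983.

\bibitem[Dro85]{Dro85}
M.~Droste.
\newblock Cubes of conjugacy classes covering the infinite symmetric group.
\newblock {\em Trans. Amer. Math. Soc.}, 288:381--393, 1985.

\bibitem[EKS84]{EKS84}
A.~L. Edmonds, R.~S. Kulkarni, and R.~E. Stong.
\newblock Realizability of branched coverings of surfaces.
\newblock {\em Trans. Amer. Math. Soc.}, 282:773--790, 1984.

\bibitem[Hub57]{Hub57}
A.~Huber.
\newblock On subharmonic functions and differential geometry in the large.
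\newblock {\em Comment. Math. Helv.}, 32:13--72, 1957.

\bibitem[Hur91]{Hur91}
A.~Hurwitz.
\newblock Ueber {R}iemann'sche {F}l\"achen mit gegebenen {V}erzweigungspunkten.
\newblock {\em Math. Ann.}, 39:1--60, 1891.

\bibitem[Jon18]{Jon18}
G.~A. Jones.
\newblock Maximal subgroups of the modular and other groups.
\newblock \texttt{arXiv:1806.03871}, 2018.

\bibitem[LZ04]{LZ04}
S.~K. Lando and A.~K. Zvonkin.
\newblock {\em Graphs on surfaces and their applications}, volume 141 of {\em Encyclopaedia of Mathematical Sciences}.
\newblock Springer, Berlin, 2004.

\bibitem[Mor85a]{Mor85a}
G.~Moran.
\newblock Of planar {E}ulerian graphs and permutations.
\newblock {\em Trans. Amer. Math. Soc.}, 287:323--341, 1985.

\bibitem[Mor85b]{Mor85b}
G.~Moran.
\newblock The products of conjugacy classes in some infinite simple groups.
\newblock {\em Israel J. Math.}, 50:54--74, 1985.

\bibitem[Mor88]{Mor88}
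G.~Moran.
\newblock Products of involution classes in infinite symmetric groups.
\newblock {\em Trans. Amer. Math. Soc.}, 307:745--762, 1988.

\bibitem[Mor89]{Mor89}
G.~Moran.
\newblock Conjugacy classes whose square is an infinite symmetric group.
\newblock {\em Trans. Amer. Math. Soc.}, 316:493--522, 1989.

\bibitem[Nev32]{Nev32}
R.~Nevanlinna.
\newblock \"Uber {R}iemannsche {F}l\"achen mit endlich vielen {W}indungspunkten.
\newblock {\em Acta Math.}, 58:295--373, 1932.

\bibitem[Pet20]{Pet20}
C.~Petronio.
\newblock The {H}urwitz existence problem for surface branched covers.
\newblock {\em Winter Braids Lect. Notes}, 7:1--43, 2020.

\bibitem[PP09]{PP09}
M.~A. Pascali and C.~Petronio.
\newblock Surface branched covers and geometric 2-orbifolds.
\newblock {\em Trans. Amer. Math. Soc.}, 361:5885--5920, 2009.

\bibitem[Sto78]{Sto78}
W.~W. Stothers.
\newblock Subgroups of infinite index in the modular group.
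\newblock {\em Glasgow Math. J.}, 19:33--43, 1978.

\bibitem[SWZ26]{SWZ26}
J.~Song, H.~Wen, and Z.~Zhang.
\newblock The {H}urwitz existence problem in prime degree.
\newblock \texttt{arXiv:2609.20572}, 2026.

\bibitem[Thu98]{Thu98}
W.~P. Thurston.
\newblock Shapes of polyhedra and triangulations of the sphere.
\newblock {\em Geom. Topol. Monogr.}, 1:511--549, 1998.

\end{thebibliography}

\end{document}
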